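\documentclass[12pt]{iopart}

\usepackage{iopams}

\begin{document}

\title[Heisenberg--Euler Bound for QED Flux Tubes]
{The Heisenberg--Euler Bound on Energies of Quantum QED Flux Tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I prove that the renormalized vacuum polarization energy of a QED flux
tube never exceeds the leading order of its derivative expansion. This
holds in three and four dimensions, at any field strength and width, for
axially symmetric tubes of arbitrary profile and for homogeneous tubes
of arbitrary cross section. No smaller local bound exists. The method
also gives an explicit error estimate and shows that a distant return
flux does not contribute to the energy.
\end{abstract}

\section{Introduction and Motivation}

In this paper I will derive an optimal bound on the one--loop energies
of magnetic flux tubes. Such energies have been computed for selected
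profiles from Jost functions~\cite{BK}, from world line
numerics~\cite{LMG} and from phase shifts~\cite{Gr04}. The last of these
studies, reported by Weigel in ref.~\cite{We06}, is my starting point.
Its authors found numerically that Gau{\ss}ian tubes have negative
energy in both $D=2+1$ and $D=3+1$ when both theories are renormalized
on shell. They also found that the derivative expansion describes these
energies well, and that a return flux drops out as it is moved to
infinity.

One would like to know what remains true for other profiles, and for
tubes that are neither wide nor weak. The derivative
expansion~\cite{CDD} cannot decide this because it is only
asymptotic~\cite{DH}. Its leading term $E_{\rm HE}$ is the
Heisenberg--Euler energy density~\cite{HE} of the local field,
integrated over space. With a Pauli--Villars regulator, this term has
been derived rigorously as the limit for slowly varying
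fields~\cite{GLS}. For a fixed field, the best upper bounds that I know
of are those of Fry~\cite{Fry1,Fry2,Fry3}. They need no symmetry, but
they lie above $E_{\rm HE}$. In $D=2+1$ they do not fix the sign of the
renormalized energy of weak fields, and in $D=3+1$ they concern the
strong field limit. Sharp comparisons with a constant field are known
for the spinless heat kernel~\cite{LT,Er97}, but they involve the
minimum of the field rather than its local value.

The main result of this paper is
\begin{equation}
E^{(D)}_{\rm vac}[B]\le E^{(D)}_{\rm HE}[B]\,,\qquad D=3,4\,.
\label{main}
\end{equation}
I prove it for every bounded, square integrable, axially symmetric
field, which may change sign and carry any flux. I also prove it for a
constant field confined to a cross section of any shape. The right hand
side cannot be replaced by the integral of any smaller function of the
local field.

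The proof rests on an exact sum rule that relates the heat kernels of
the two spin orientations. It turns $E_{\rm HE}-E_{\rm vac}$ into a
world line integral of a functional that is non--negative on every
loop. With axial symmetry the weight of the loops becomes positive as
well. The same representation limits the error of the local
approximation and proves that the return flux of
refs.~\cite{Gr04,We06} decouples.

\section{Theory}

A four--component fermion of mass $m>0$ and charge $e$ is minimally
coupled to a static field $B(x)$ perpendicular to the plane
$x\in\mathbb{R}^2$. In $D=3+1$ all energies are per unit length. I write
$b=eB$ and $\|b\|^2=\int d^2x\,b^2$, and assume throughout that $b$ is
bounded and $\|b\|<\infty$. A tube is called
\begin{itemize}
\item \emph{axial} if $b$ depends only on $r=|x|$,
\item \emph{homogeneous} if $b$ equals a constant $b_0$ on a measurable
set $\Omega$ of finite area and vanishes elsewhere.
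\end{itemize}
The set $\Omega$ need not be connected, so bundles of tubes are
included.

Let $\vec\Pi=-i\vec\nabla-e\vec A$ with $\vec\nabla\cdot\vec A=0$, so
that $[\Pi_1,\Pi_2]=ib$, and put $a=\Pi_1+i\Pi_2$. Apart from $m^2$ and
the squared momentum along the tube, the square of the Dirac Hamiltonian
consists of two copies each of
\begin{equation}
H_+=a^\dagger a=\vec\Pi^2-b\,,\qquad H_-=aa^\dagger=\vec\Pi^2+b\,.
\end{equation}
Their difference is the multiplication operator $V=H_--H_+=2b$. In both
dimensions I use the on--shell counterterm of ref.~\cite{Gr04},
\begin{equation}
E^{(D)}_{\rm ct}=\frac{C^{(D)}}{2}\int d^2x\,B^2\,,\qquad
C^{(D)}=-\frac{4e^2\,\Gamma(2-D/2)}{3(4\pi)^{D/2}m^{4-D}}\,.
\label{ct}
\end{equation}

\section{Fermion Determinant}

I define the determinant by Schwinger's proper time
integral~\cite{Schw}. With $K_\pm(x)=\langle x|e^{-tH_\pm}|x\rangle$ it
gives
\begin{eqnarray}
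E^{(D)}_{\rm vac}&=&\frac{8\pi}{(4\pi)^{D/2}}\int_0^\infty
\frac{dt}{t^{D/2}}\,e^{-m^2t}
\left[\Theta(t)-\frac{t}{12\pi}\|b\|^2\right],
\label{evac}\\
\Theta(t)&=&\int d^2x\left[\frac{K_+(x)+K_-(x)}{2}
-\frac{1}{4\pi t}\right].
\label{theta}
\end{eqnarray}
The subtraction in eq.~(\ref{evac}) is the counterterm~(\ref{ct}). The
energy $E^{(D)}_{\rm HE}$ is obtained by replacing $\Theta$ with
\begin{equation}
\Theta_{\rm HE}(t)=\frac{1}{4\pi t}\int d^2x\,
\left[tb\coth(tb)-1\right]\le\frac{t}{12\pi}\|b\|^2\,.
\label{thetaHE}
\end{equation}
I will prove a statement that is stronger than eq.~(\ref{main}):
\emph{for every axial and every homogeneous tube,}
\begin{equation}
\Delta(t)\equiv\Theta_{\rm HE}(t)-\Theta(t)\ge0
\qquad\mbox{for all }t>0\,,
\label{heat}
\end{equation}
\emph{with strict inequality for every non--zero axial tube.} The
integrand in eq.~(\ref{evac}) is then non--positive. Hence the integral
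is well defined if we admit the value $-\infty$, and eq.~(\ref{main})
follows.

To handle $\Theta$ I use closed world lines $X(s)=x+\xi(s)$, extended
with period $t$. Here $\xi$ is the Brownian bridge with weight
$\exp(-\int_0^t ds\,\dot\xi^2/4)$, and $\langle\cdots\rangle_x$ denotes
the normalized average over it. For a bounded potential $U$, the
Feynman--Kac--It\^o formula~\cite{Simon,BHL} reads
\begin{equation}
\fl
\langle x|e^{-t(\vec\Pi^2+U)}|x\rangle=\frac{1}{4\pi t}
\left\langle e^{i\Phi-\int_0^t ds\,U(X(s))}\right\rangle_x\,,\qquad
\Phi=e\oint\vec A\cdot d\vec X\,.
\label{FKI}
\end{equation}
It holds in the same way for time ordered products with different
potentials, and the kernels are continuous. Dirichlet conditions on a
disk are imposed by discarding the loops that leave it. The measure
\begin{equation}
\int dW\,(\cdots)=\frac{1}{4\pi t}\int d^2x\,\langle\cdots\rangle_x
\end{equation}
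is invariant under shifts of $s$, because its finite dimensional
distributions are cyclic products of free heat kernels. Reversing a loop
changes the sign of $\Phi$, so that
\begin{equation}
\Theta(t)=\int dW\left[\cos\Phi\cosh\Sigma-1\right],\qquad
\Sigma=\int_0^t ds\,b(X(s))\,.
\label{thetaW}
\end{equation}
In particular, $\Theta$ is even in $b$.

Both $\Phi$ and $\Sigma$ are linear in $b$. The Cauchy--Schwarz
inequality and the two--point function of scalar QED~\cite{Schub} give,
respectively,\footnote{For non--smooth fields one may take
$\vec A(x)=\frac{1}{2\pi}\int d^2y\,\hat e_3\times
\left[\frac{x-y}{|x-y|^2}+\frac{y}{1+|y|^2}\right]B(y)$. This potential
converges locally uniformly when uniformly bounded fields converge in
$L^2$, so eq.~(\ref{phi2}) extends from smooth fields by
approximation.}
\begin{eqnarray}
\fl\int dW\,\Sigma^2\le\frac{t}{4\pi}\|b\|^2\,,\\
\fl\int dW\,\Phi^2=\frac{t}{4\pi}\int\frac{d^2p}{(2\pi)^2}\,
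|\hat b(p)|^2\int_0^1dv\,(1-2v)^2e^{-tp^2v(1-v)}
\le\frac{t}{12\pi}\|b\|^2\,.
\label{phi2}
\end{eqnarray}
If $|b|\le M$, the gradient of $\cos\Phi\cosh\Sigma$ with respect to
$(\Phi,\Sigma)$ has length at most $\cosh(tM)\sqrt{\Phi^2+\Sigma^2}$.
Thus eq.~(\ref{thetaW}) converges absolutely for any net flux, and two
fields bounded by $M$ obey
\begin{equation}
\left|\Theta[b]-\Theta[b']\right|\le\frac{t\cosh(tM)}{6\pi}
\left(\|b\|+\|b'\|\right)\|b-b'\|\,.
\label{cont}
\end{equation}
The same estimate holds for $\Theta_{\rm HE}$ because
$|(y\coth y)'|\le2|y|/3$. We may therefore work with smooth fields of
compact support and take limits afterwards.

\section{Local Sum Rule}

In this section $b$ is smooth and compactly supported, and no symmetry
is assumed. Consider the operator
\begin{equation}
{\cal J}_t=\int_0^t du\,e^{-uH_-}e^{-(t-u)H_+}\,.
\end{equation}
Its diagonal turns out not to depend on the field. The argument is
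similar in spirit to the one showing that a random vector potential
leaves the conductivity at the Dirac point unchanged~\cite{LFSG}.

The potential $\vec A$ and all its derivatives are bounded, so the
following operations are valid on Schwartz functions. For
$\bar z=x_1-ix_2$ we have $[a^\dagger,\bar z]=0$ and $[a,\bar z]=-2i$,
hence $[H_+,\bar z]=-2ia^\dagger$. Duhamel's formula and
$e^{-uH_+}a^\dagger=a^\dagger e^{-uH_-}$ yield
\begin{equation}
[e^{-tH_+},\bar z]=2i\int_0^t du\,e^{-uH_+}a^\dagger e^{-(t-u)H_+}
=2i\,a^\dagger{\cal J}_t\,.
\end{equation}
Substituting $u\to t-u$ in ${\cal J}_t$ and differentiating, we obtain
\begin{equation}
\partial_t{\cal J}_t=e^{-tH_+}-aa^\dagger{\cal J}_t
=\frac{i}{2}\left[a\,e^{-tH_+},\bar z\right].
\end{equation}
For $t>0$ the kernel of $a\,e^{-tH_+}$ is smooth. Its commutator with
$\bar z$ therefore vanishes on the diagonal, and
$\langle x|{\cal J}_t|x\rangle$ is independent of $t$.

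To find its value, let $c(s)=2b(X(s))$ and denote averages over one
period of $s$ by a bar. Define
\begin{equation}
\fl
Y_u(s)=\int_{s-u}^s ds'\,c(s')\,,\qquad
J(s)=\int_0^t du\,e^{-Y_u(s)}\,,\qquad
\kappa=1-e^{-t\bar c}\,.
\end{equation}
The Feynman--Kac--It\^o formula gives
$\langle x|{\cal J}_t|x\rangle=\langle e^{i\Phi+\Sigma}J(0)\rangle_x/(4\pi t)$.
As $t\to0$ we have $\Phi\to0$ in probability, while $\Sigma\to0$ and
$J/t\to1$ uniformly. This proves the sum rule
\begin{equation}
\langle x|{\cal J}_t|x\rangle
=\frac{1}{4\pi t}\left\langle e^{i\Phi+\Sigma}J(0)\right\rangle_x
=\frac{1}{4\pi}\qquad\mbox{for all $x$ and $t$}\,.
\label{sumrule}
\end{equation}

With its help any local function of the field can be written as a world
line average in the \emph{exact} background. Introduce
\begin{equation}
h(c)=\frac{c}{1-e^{-tc}}=\left[\int_0^t du\,e^{-uc}\right]^{-1},
\end{equation}
so that $b\coth(tb)=h(2b)-b$. We multiply eq.~(\ref{sumrule}) by this
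function. Since $K_+$ and $K_-$ have the weights $e^{i\Phi+\Sigma}$ and
$e^{i\Phi+\Sigma}(1-\kappa)$, we find
\begin{equation}
\Delta(t)=\int dW\,e^{i\Phi+\Sigma}
\left[J(0)\left(h(c(0))-\frac{c(0)}{2}\right)-1+\frac{\kappa}{2}\right].
\end{equation}
The bracket is bounded. It vanishes on loops that miss a disk containing
the support of $b$, because on them $J=t$, $h=1/t$ and $\kappa=0$. The
remaining loops form a shift invariant set, whose $W$--measure is finite
because $\max|\xi|$ has a finite second moment. As $\Phi$, $\Sigma$ and
$\kappa$ are shift invariant, we may average the bracket along the loop.
The periodic function $J$ satisfies
\begin{equation}
\dot J=\kappa-cJ\,,\qquad\mbox{and hence}\qquad\overline{Jc}=\kappa\,.
\label{Jc}
\end{equation}
The operator $\partial_s+c$ in this equation is familiar from the
Nicolai map of supersymmetric quantum mechanics~\cite{Nic}. We arrive at
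the exact representation
\begin{equation}
\Delta(t)=\int dW\,e^{i\Phi+\Sigma}\,{\cal G}\,,\qquad
{\cal G}=\overline{J\,h(c)}-1\,.
\label{master}
\end{equation}

\section{Axial Flux Tubes}

I first show that ${\cal G}\ge0$ for every bounded periodic function
$c(s)$. With $y=tc/2$ one has $th=y+y\coth y$. Using
$0\le y\coth y-1\le y^2/3$ and $|y|\le|\sinh y|$, this gives
\begin{equation}
\fl
0<h''(c)=\frac{t}{2}\,\frac{y\coth y-1}{\sinh^2y}\le\frac{t}{6}\,,\qquad
0<h(c)-c\,h'(c)=\frac{y^2}{t\sinh^2y}\le\frac{1}{t}\,.
\label{hprop}
\end{equation}
Let $\alpha+\beta c$ be the tangent to $h$ at $\bar c$. By
eq.~(\ref{hprop}) it lies below $h$, and $0<\alpha\le1/t$. From
$\kappa=\bar c/h(\bar c)$ we get $1=\alpha/h(\bar c)+\beta\kappa$.
Together with eq.~(\ref{Jc}) this yields
\begin{equation}
{\cal G}=\overline{J\left[h(c)-\alpha-\beta c\right]}
+\alpha\int_0^t du\left[\overline{e^{-Y_u}}-e^{-u\bar c}\right].
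\label{split}
\end{equation}
The first term is non--negative because $J>0$. The second is
non--negative by Jensen's inequality, since $\overline{Y_u}=u\bar c$.
As $h$ is strictly convex, ${\cal G}>0$ unless $c(s)$ is constant almost
everywhere.

It remains to deal with the phase $e^{i\Phi}$. For an axial tube it can
be integrated out in polar coordinates, a known device~\cite{Edw,Er94}.
We choose $e\vec A={\cal F}(r)\hat e_\varphi/r$ with
${\cal F}(r)=\int_0^r dr'\,r'\,b(r')$. In the channel with orbital
angular momentum $\ell$,
\begin{equation}
\vec\Pi^2=-\frac{1}{r}\partial_r\,r\,\partial_r
+\frac{(\ell-{\cal F}(r))^2}{r^2}\,.
\end{equation}
Let $W_0$ be the positive measure on radial loops $\rho(s)>0$ that is
generated by the first term. For every $W$--integrable functional
${\cal O}$ of $\rho=|X|$ we then have
\begin{eqnarray}
\int dW\,e^{i\Phi+\Sigma}\,{\cal O}[\rho]=\int dQ\,{\cal O}[\rho]\,,
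\nonumber\\
dQ=\sum_{\ell\in\mathbb{Z}}\exp\left\{-\int_0^t ds
\left[\frac{(\ell-{\cal F}(\rho))^2}{\rho^2}-b(\rho)\right]\right\}dW_0\,.
\label{Q}
\end{eqnarray}
To verify this, take ${\cal O}=\prod_jg_j(\rho(s_j))$ with bounded,
compactly supported $g_j$. The left hand side is the trace of a product
of the $g_j$ and of heat operators of $H_+$. Every factor conserves
$\ell$, and the Feynman--Kac formula in each channel gives the right
hand side. Such products determine the measures, so the identity holds
in general.

The measure $Q$ is positive, and ${\cal G}$ depends only on $\rho$.
Therefore
\begin{equation}
\Delta(t)=\int dQ\,{\cal G}\ge0\,.
\label{DQ}
\end{equation}
A general axial field is the limit, in $L^2$ and almost everywhere, of
uniformly bounded smooth axial fields with compact support. Along this
sequence ${\cal G}$ and each term of the sum in eq.~(\ref{Q}) converge
for $W_0$--almost every loop. Equation~(\ref{cont}) and Fatou's lemma
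give $\Delta(t)\ge\int dQ\,{\cal G}$ in the limit. A non--zero square
integrable field is not constant, and the free heat kernel is strictly
positive. Hence ${\cal G}>0$ on a set of loops of positive measure. This
proves eq.~(\ref{heat}) for axial tubes, with strict inequality.

The average along the loop was essential, because the inequality does
not hold for the densities. If the tube binds a zero mode, $K_++K_-$ has
a non--zero limit outside the tube as $t\to\infty$, while its local
approximation tends to zero there.

\section{Homogeneous Flux Tubes}

For a general cross section, trace inequalities take the place of the
positive measure. By eq.~(\ref{cont}) we may assume that $\Omega$ is
bounded, and we may take $c_0=2b_0>0$. Equation~(\ref{master}) carries
over from mollified fields to $b$ by eq.~(\ref{phi2}) and dominated
convergence on the loops that meet a fixed disk.

Next we keep only the loops that stay inside a disk of radius $L$. This
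condition is shift invariant, so we can undo the average along the loop.
Dominated convergence gives
\begin{equation}
\Delta(t)=\lim_{L\to\infty}{\rm Tr}
\left[h(V){\cal J}_t-e^{-tH_+}\right],
\label{box}
\end{equation}
where $H_\pm$ and ${\cal J}_t$ now refer to Dirichlet conditions on that
disk. The operator $V$ takes only the values $0$ and $c_0$. Thus
$V^2=c_0V$ and $h(V)=1/t+\beta_0V$, with $\beta_0$ fixed by
$h(c_0)=1/t+\beta_0c_0$.

Put $Z(u)={\rm Tr}\,e^{-tH_+-uV}$. Then
\begin{equation}
{\rm Tr}\,V{\cal J}_t=Z(0)-Z(t)\,,\qquad
{\rm Tr}\,{\cal J}_t\ge\int_0^t du\,Z(u)\,.
\label{GT}
\end{equation}
The first relation follows by integrating the $u$--derivative of
${\rm Tr}\,e^{-(t-u)H_+}e^{-uH_-}$. The second is the Golden--Thompson
inequality ${\rm Tr}\,e^{-S}e^{-T}\ge{\rm Tr}\,e^{-S-T}$~\cite{GT}, with
$S=uH_-$ and $T=(t-u)H_+$.

Let $\lambda_j$ be the eigenvalues of $tH_++uV$. The logarithmic mean of
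two numbers does not exceed their arithmetic mean, so in the
corresponding eigenbasis
\begin{equation}
\fl
Z''(u)=\sum_{i,j}|V_{ij}|^2\,
\frac{e^{-\lambda_i}-e^{-\lambda_j}}{\lambda_j-\lambda_i}
\le{\rm Tr}\,V^2e^{-tH_+-uV}=-c_0Z'(u)\,.
\end{equation}
This says that $Z$ is a concave function of $e^{-c_0u}$. Hence
$Z(u)\ge z_0+z_1e^{-c_0u}$ on $[0,t]$, where $z_0$ and $z_1$ are fixed
by equality at the end points. Inserting this into eq.~(\ref{GT}) gives
\begin{equation}
{\rm Tr}\,h(V){\cal J}_t\ge z_0+z_1\,\frac{1/t+\beta_0c_0}{h(c_0)}
=z_0+z_1={\rm Tr}\,e^{-tH_+}\,.
\end{equation}
By eq.~(\ref{box}) we have $\Delta(t)\ge0$, which completes the proof of
eqs.~(\ref{heat}) and~(\ref{main}). Whatever its shape, the boundary of
a homogeneous tube can only lower the energy relative to the bulk value.

\section{Error Estimate}

For axial tubes the representation~(\ref{DQ}) also limits $\Delta$ from
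above. Let $b$ be smooth, axial and compactly supported, with
$-b_-\le b\le b_+$ and $b_\pm\ge0$. We expand
$c(s)=\sum_kc_ke^{i\omega_ks}$ with $\omega_k=2\pi k/t$. Parseval's
identity gives
\begin{equation}
\fl
\overline{(c-\bar c)^2}=\sum_{k\ne0}|c_k|^2\,,\qquad
\int_0^t du\,\overline{(Y_u-u\bar c)^2}
=2t\sum_{k\ne0}\frac{|c_k|^2}{\omega_k^2}\,.
\end{equation}
Now apply Taylor's formula to both brackets in eq.~(\ref{split}), using
eq.~(\ref{hprop}), $e^{-Y_u}\le e^{2tb_-}$ and $J\le te^{2tb_-}$. The
result is
\begin{equation}
{\cal G}\le e^{2tb_-}\sum_{k\ne0}
\left(\frac{t^2}{12}+\frac{1}{\omega_k^2}\right)|c_k|^2\,.
\label{Gup}
\end{equation}

The Fourier coefficients are controlled by a double commutator, as is
standard for imaginary time correlation functions~\cite{DLS}. Let $P$ be
the spectral measure of $H_+$. The measure
$d\nu={\rm Tr}[P(d\lambda)VP(d\lambda')V]$ is positive and symmetric,
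and $\int dQ\,c(u)c(0)=\int d\nu\,e^{-u\lambda'-(t-u)\lambda}$ for
$0<u<t$. For $k\ne0$ it follows that
\begin{eqnarray}
\int dQ\,|c_k|^2&=&\frac{1}{t}\int d\nu\,
\frac{(\lambda'-\lambda)(e^{-t\lambda}-e^{-t\lambda'})}
{(\lambda'-\lambda)^2+\omega_k^2}\nonumber\\
&\le&\frac{{\rm Tr}\,[V,[H_+,V]]\,e^{-tH_+}}{t\,\omega_k^2}
=\frac{8}{t\,\omega_k^2}\int d^2x\,|\nabla b|^2K_+\,.
\label{ck}
\end{eqnarray}
Here I used that the numerator in the first line is non--negative and
that $[V,[H_+,V]]=2|\nabla V|^2$.

To bound the last integral, we integrate the sum rule~(\ref{sumrule})
against the radial function $|\nabla b|^2$. Since $Q$ is positive and
$J\ge1/h(2b_+)$, we find
\begin{equation}
\int d^2x\,|\nabla b|^2K_+\le\frac{h(2b_+)}{4\pi}\|\nabla b\|^2
\le\frac{1+2tb_+}{4\pi t}\|\nabla b\|^2\,.
\label{Kup}
\end{equation}
With $\sum_{k\ne0}\omega_k^{-2}=t^2/12$ and
$\sum_{k\ne0}\omega_k^{-4}=t^4/720$, eqs.~(\ref{Gup})--(\ref{Kup})
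combine to
\begin{equation}
\Delta(t)\le\frac{t^2}{60\pi}\,(1+2tb_+)\,e^{2tb_-}\,\|\nabla b\|^2\,.
\label{Dup}
\end{equation}
Cutting off and mollifying preserves the bounds $b_\pm$. By
eq.~(\ref{cont}), the estimate therefore holds for every axial tube with
$\|\nabla b\|<\infty$. For a non--zero axial tube with $0\le b\le b_+$,
integration over $t$ gives
\begin{eqnarray}
0<E^{(D)}_{\rm HE}-E^{(D)}_{\rm vac}\le
\gamma_D\left[1+(6-D)\frac{b_+}{m^2}\right]\|\nabla b\|^2\,,
\label{two}\\
\gamma_3=\frac{1}{120\pi m^3}\,,\qquad
\gamma_4=\frac{1}{120\pi^2m^2}\,.\nonumber
\end{eqnarray}

This shows that eq.~(\ref{main}) is the best local bound. Write
$E_{\rm HE}=\int d^2x\,u_{\rm HE}(b)$. Suppose that
$E_{\rm vac}\le\int d^2x\,u(b)$ for all smooth axial tubes of compact
support, where $u$ is continuous and $u(0)=0$. Take such a tube of one
sign and replace $b(x)$ by $b(x/w)$. The local integrals scale like
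$w^2$, while the right hand side of eq.~(\ref{two}) does not change. The
limit $w\to\infty$ thus gives
$\int d^2x\,u_{\rm HE}(b)\le\int d^2x\,u(b)$. Letting $b$ approach a
constant $b_0$ on a disk, we conclude that $u(b_0)\ge u_{\rm HE}(b_0)$
for every $b_0$.

\section{Embedding}

In refs.~\cite{Gr04,We06} the net flux is cancelled by a return flux of
the form $B_R(r)=R^{-2}g(r/R)$. We can now show that it drops out. Let
$B$ and $g$ be any axial fields with square integrable gradients. For
$R\ge1/m$ the fields $B+B_R$ are uniformly bounded, and so are their
$L^2$ norms and those of their gradients. Moreover
$\|B_R\|=\|g\|/R\to0$. By eq.~(\ref{cont}) the bracket in
eq.~(\ref{evac}) converges for each $t$, and we only need an integrable
majorant.

For large $t$ we write the integrand of eq.~(\ref{thetaW}) as
$\cos\Phi\,(\cosh\Sigma-1)+(\cos\Phi-1)$. The first part has a
non--negative integral by eq.~(\ref{Q}), and the second is at least
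$-\Phi^2/2$. Equations~(\ref{phi2}), (\ref{heat}) and~(\ref{thetaHE})
then give, for every axial tube,
\begin{equation}
0\le\frac{t}{12\pi}\|b\|^2-\Theta(t)\le\frac{t}{8\pi}\|b\|^2\,.
\end{equation}
For small $t$ we use $y\coth y\ge1+y^2/3-y^4/45$. It bounds the same
quantity by $\Delta(t)+\frac{t^3}{180\pi}\int d^2x\,b^4$, which is
$O(t^2)$ by eq.~(\ref{Dup}). Both bounds are uniform in $R$ when applied
to $B+B_R$. Hence all these energies are finite, and dominated
convergence proves
\begin{equation}
\lim_{R\to\infty}E^{(D)}_{\rm vac}[B+B_R]=E^{(D)}_{\rm vac}[B]\,,
\qquad D=3,4\,.
\end{equation}

\section{Approximation Schemes and Earlier Bounds}

The Gau{\ss}ian tube $eB_G=b_0e^{-r^2/w^2}$ with $b_0>0$ has
$\|\nabla b\|^2=\pi b_0^2$, and the spatial integral in
eq.~(\ref{thetaHE}) is elementary. For all $w$ and $b_0$,
eq.~(\ref{two}) becomes
\begin{eqnarray}
-w^2\varepsilon_D-\pi\gamma_Db_0^2\left[1+(6-D)\frac{b_0}{m^2}\right]
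\le E^{(D)}_{\rm vac}[B_G]<-w^2\varepsilon_D\,,
\label{gauss}\\
\varepsilon_D=\frac{2\pi}{(4\pi)^{D/2}}\int_0^\infty
\frac{dt}{t^{1+D/2}}\,e^{-m^2t}
\left[\frac{t^2b_0^2}{6}-\ln\frac{\sinh(tb_0)}{tb_0}\right]>0\,.
\nonumber
\end{eqnarray}
This covers both limits studied in refs.~\cite{Gr04,We06}. At fixed
$b_0$ the exact energy lies below the parabola $-w^2\varepsilon_D$, at a
distance that is bounded uniformly in $w$. At fixed flux
${\cal F}=b_0w^2/2$ and large $w$, the leading term of the lower bound
is $-{\cal F}^2/(30m^3w^4)$ in $D=2+1$ and $-{\cal F}^2/(30\pi m^2w^4)$
in $D=3+1$. These are exactly the leading terms of the renormalized
Feynman diagram, eqs.~(42) and~(43) of ref.~\cite{Gr04}, which is an
independent check on the constants $\gamma_D$. For $b_0\gg m^2$ the
lower bound is crude unless the tube is wide.

Fry's bound for fields of one sign, eq.~(2.11) of ref.~\cite{Fry2},
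amounts to replacing $y\coth y$ in eq.~(\ref{thetaHE}) by $y+e^{-y}$,
where $y=t|b|$. The identity
\begin{equation}
y\coth y=y+e^{-y}\,\frac{y}{\sinh y}
\end{equation}
shows that eq.~(\ref{main}) is stronger at every field strength. For
small $y$ the coefficient of $y^2$ drops from $1/2$ to $1/3$, the value
that the counterterm cancels. This is why eq.~(\ref{main}) survives
renormalization in $D=3+1$.

For the unrenormalized energy in $D=2+1$ we may drop the factor
$e^{-m^2t}$ in $E_{\rm HE}$ and use
$y\coth y-1=\sum_{n\ge1}2y^2/(y^2+n^2\pi^2)$. For axial and homogeneous
tubes this gives
\begin{equation}
E^{(3)}_{\rm vac}-E^{(3)}_{\rm ct}\le
\frac{\zeta(3/2)}{2\sqrt2\,\pi^2}\int d^2x\,|eB|^{3/2}\,.
\end{equation}
The coefficient is the exact one for a massless fermion in a constant
field. It replaces $1/(3\pi)$, the value of ref.~\cite{Fry2} for four
components.

\section{Conclusions}

I have shown that the integrated Heisenberg--Euler energy is an upper
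bound on the exact one--loop energy of axial and of homogeneous flux
tubes, and that it is the best bound depending only on the local field.
For axial tubes of one sign, eq.~(\ref{two}) encloses the exact energy
from both sides. The decoupling of the return flux, observed numerically
in refs.~\cite{Gr04,We06}, holds for all axial profiles with a square
integrable gradient.

In both dimensions the deviation from the local approximation is a
proper time integral of the same non--negative function $\Delta(t)$.
This gives a precise form to the similarity between $D=2+1$ and $D=3+1$
stressed in those references. It also shows that the deviation decreases
as the fermion mass grows.

I have not proved eq.~(\ref{main}) for fields that are neither axial nor
homogeneous. The sum rule~(\ref{sumrule}), the
representation~(\ref{master}) and the inequality ${\cal G}\ge0$ need no
symmetry. What remains open in the general case is to control the phase
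$e^{i\Phi}$.

\end{document}
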